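\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\DR}{\overline{\rm DR}}
\newcommand{\MS}{\overline{\rm MS}}
\begin{document}

\begin{center}
{\Large\bf Supersymmetric QCD signals in Higgs boson decays beyond two loops:
resummation for hierarchical squark and gluino masses}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The ratios of Higgs boson branching ratios into quarks and into leptons probe heavy
squarks and gluinos through a nondecoupling correction, $\Delta_b$, which is known to
two loops. It contains large logarithms whenever one of the two bottom squarks, or the
gluino, is much heavier than the other two particles. We resum these logarithms at
next-to-leading logarithmic accuracy in supersymmetric QCD for both hierarchies, and
obtain the cubic and quadratic three-loop logarithms in closed form. For a heavy gluino
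we show that the relevant dimension-five operator is multiplicatively renormalized
through two loops. For mass ratios between 10 and 30 the three-loop terms are 3--12\% of
the one-loop correction, and they shift the heavy Higgs boson observables by 1--7\% in
our large $\tan\beta$ examples.
\end{abstract}

\section{Introduction}

If the superpartners are too heavy to be produced, an extended Higgs sector may be the
only visible part of the minimal supersymmetric standard model (MSSM). One must then
distinguish it from a type II two Higgs doublet model. Squark--gluino loops make this
possible, since they couple the bottom quark to the doublet $H_u$ with a strength
$\epsilon_b$ that survives when all the supersymmetric (SUSY) masses are scaled up
together~\cite{HRS}. The quantity $\Delta_b=\epsilon_b\tan\beta$ changes the quark decay
widths and leaves the leptonic ones alone, so ratios of the two are good probes of
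it~\cite{BK,GHP}. Curiel, Herrero, Temes and de Troc\'oniz~\cite{CHTT} proposed a set of
five such ratios and computed their SUSY QCD corrections at one loop, for nearly
degenerate squarks and gluinos. The ratios for the neutral bosons were reexamined after
the Higgs boson discovery in~\cite{AGHP}.

The prediction has since been improved in two ways. The powers of $\alpha_S\mu\tan\beta$
and $\alpha_SA_b$ were resummed in~\cite{CGNW}. The two-loop SUSY QCD correction was
computed for arbitrary masses in~\cite{NS,MR,GGMSS}, and the remaining uncertainty was
estimated at the percent level for benchmark spectra without large
hierarchies~\cite{GGMSS}. To our knowledge, no three-loop calculation exists.

A fixed-order calculation loses accuracy when the masses are widely separated, because
each loop brings another logarithm $L$ of their ratio. The resummation of~\cite{CGNW}
does not account for these logarithms. Effective theories with incomplete
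supermultiplets were constructed in~\cite{MRS,ACGY}. The closest to our purpose
is~\cite{ACGY}, which integrates out the gluino and derives one-loop renormalization
group equations (RGEs), but omits the loop-induced coupling $\epsilon_b$.

In this work we resum the leading and next-to-leading logarithms (LL and NLL) in
$\epsilon_b$, that is, the terms $\alpha_S^kL^k$ and $\alpha_S^kL^{k-1}$ for all $k$.
Our results are the following:\\
$\bullet$ For one heavy bottom squark, an explicit system of RGEs and boundary conditions
that determines $\epsilon_b$ at NLL, with a closed solution at LL.\\
$\bullet$ For a heavy gluino, an NLL formula that involves only the standard running of
renormalizable couplings.\\
$\bullet$ For both, the complete three-loop terms $\alpha_S^3L^3$ and $\alpha_S^3L^2$,
eqs.~(\ref{resA}) and (\ref{resB}).\\
We do not compute the three-loop single logarithm or constant. For a degenerate spectrum
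there is no large logarithm, and the two-loop result remains the best available.

Section 2 describes the experimental setting and the spectra of interest. In Section 3 we
express the observables in terms of $\epsilon_b$ and carry out the resummation. The
three-loop terms, their checks and their size are given in Section 4, and Section 5
contains the conclusions.

\section{Experimental overview}

The 125 GeV boson behaves like the standard one, which favors $m_{A^o}\gg m_Z$. The
correction to its ratio is then suppressed, while those of $H^o$, $A^o$ and $H^\pm$
retain their full size. The study~\cite{AGHP} considers accuracies on these ratios of
32\% at the LHC, 12\% at its high luminosity phase and 4\% at a linear collider. At the
last level, effects of a few percent matter for the interpretation of a signal.

Let $m_L$ and $m_R$ be the soft masses of the two bottom squarks, and $M$ the gluino mass.
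The one-loop correction has a large logarithm only if one of these masses, $M_>$, is much
greater than both of the others. There are therefore two cases.

{\it Case A, a heavy bottom squark:} $M_>=m_L\gg m_R,M$. We allow $n$ light right-handed
squarks, $1\le n\le6$, one of which is $\tilde b_R$. The remaining $n_h=12-n$ squarks
have mass $m_L$. The case of light left-handed squarks follows by exchanging $L$ and $R$.

{\it Case B, a heavy gluino:} $M_>=M\gg m_L,m_R$, with all twelve squarks light.

In both cases the ratio of the two lighter masses is arbitrary, and no threshold lies
between the greater of them and $M_>$. The light masses are those of the effective theory
at the low scale, so we allow for any tuning needed to keep them light. Neither hierarchy
removes the signal. For a mass ratio of 10 and $\tan\beta=35$ one finds
$|\Delta_b|\simeq0.2$ at one loop, with $|\mu|=m_L$ in case A and $|\mu|=M/10$ in case B.

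\section{Optimal observables}

The observables of~\cite{CHTT} are
\begin{gather}
O_\phi=\frac{B(\phi\to b\bar b)}{B(\phi\to\tau^+\tau^-)},\quad \phi=h^o,H^o,A^o,\nonumber\\
O_{H^+}=\frac{B(H^+\to t\bar b)}{B(H^+\to\tau^+\nu)},\qquad
O_t=\frac{B(t\to H^+b)}{B(t\to W^+b)} .
\end{gather}
Below the SUSY thresholds the bottom quark couples to $h_b(H_d^0+\epsilon_bH_u^{0*})$.
Denote by $O^o$ the values without SUSY loops. At fixed bottom quark mass, and for Higgs
bosons lighter than the superpartners, one has~\cite{GHP,CGNW}
\begin{equation}
\frac{O_\phi}{O^o_\phi}=\left(\frac{1+\epsilon_b\,\xi_\phi}{1+\epsilon_b\tan\beta}\right)^2,
\qquad \xi_{h^o}=-\cot\alpha,\quad\xi_{H^o}=\tan\alpha,\quad\xi_{A^o}=-\cot\beta .
\label{obs}
\end{equation}
The terms in $O_{H^+}$ and $O_t$ proportional to $m_b^2\tan^2\beta$ get the same factor
as $O_{A^o}$. Linearizing in $\epsilon_b$ gives the formulas of~\cite{CHTT}. Since QCD
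renormalizes both couplings of the quark equally, $\epsilon_b$ does not run below the
thresholds.

\subsection{Supersymmetric QCD contributions}

We work in SUSY QCD with real parameters and no flavor mixing, at leading power in the
mass hierarchy. We use $t=\ln Q$, $N=3$, $n_f=6$ and
\begin{equation}
C=\frac{N^2-1}{2N}=\frac43,\qquad D=C-\frac N2=-\frac16 .
\end{equation}
Barred quantities and $x=\alpha_S/4\pi$ are $\DR$ parameters of the full theory. Unbarred
ones, including $a=g^2/16\pi^2$, are $\MS$ parameters of the effective theory.

Write $q=b_L$ and $d=b_R^c$, and treat the Higgs fields as backgrounds. They enter through
\begin{equation}
{\cal L}\supset-\bar m\,qd-\bar B\,\tilde q\tilde d+{\rm h.c.},\qquad
\bar m=y_bH_d^0,\quad \bar B=y_b(A_bH_d^0-\mu H_u^{0*}).
\end{equation}
To first order in the backgrounds, the low energy mass is proportional to
$\bar m-F\bar B$. This defines $F$, and
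\begin{equation}
\epsilon_b=\frac{\mu F}{1-A_bF}.
\label{eps}
\end{equation}
At one loop~\cite{HRS},
\begin{equation}
F=2Cx\bar M\int_0^\infty\frac{k^2\,dk^2}{(k^2+m_L^2)(k^2+m_R^2)(k^2+M^2)}
\simeq F_0L,\qquad F_0=\frac{2Cx\bar M}{M_>^2}.
\label{one}
\end{equation}
Here, with $m_1$ and $m_2$ the two lighter masses,
\begin{equation}
L=\ln\frac{M_>^2}{M_<^2},\qquad
\ln M_<^2=\frac{m_1^2\ln m_1^2-m_2^2\ln m_2^2}{m_1^2-m_2^2}.
\end{equation}

Let $\ell=\ln(M_>^2/Q^2)$. In minimal subtraction the hard region of (\ref{one}) gives
$F_0(\ell-1)$, and the soft region gives $F_0[1-\ln(M_<^2/Q^2)]$. We match at
$Q_>^2=M_>^2/e$ and $Q_<^2=M_<^2/e$, where these terms vanish. The whole one-loop result
then comes from running. In the final formulas $x$, $\bar M$, $M_>$ and $A_b$ are taken
at $Q_>$.

In both effective theories the RGE of the quark mass has the form
\begin{equation}
\frac{dm}{dt}=\gamma_m m+2\sigma\,(1+s)\,m_0\,\frac{\bar B}{\bar m}.
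\label{mrge}
\end{equation}
The function $m_0$ solves the homogeneous equation and equals $m$ at $Q_>$. The quantity
$\sigma$ is a product of effective couplings which equals $F_0$ at tree level, and $s$ is
the two-loop correction to the inhomogeneous term. Integrating $d(m/m_0)/dt$ gives
\begin{equation}
F=\int_{Q_<^2}^{Q_>^2}\frac{dQ^2}{Q^2}\,\sigma(Q)\,[1+s(Q)] .
\label{master}
\end{equation}
The multiplicative threshold correction at $Q_<$ is common to both terms of the mass, and
drops out of $F$. Two-loop matching terms and three-loop RGE terms contribute to $F$ only
at order $x^kL^{k-2}$. Hence (\ref{master}) is accurate to NLL once we know $s$, the
one-loop value of $\sigma(Q_>)$, and the two-loop anomalous dimension
$\gamma_\sigma=d\ln\sigma/dt$.

We match in the Landau gauge at zero external momenta. A gluon of momentum $k$ emitted by
a squark of zero momentum has a vertex proportional to $k^\mu$, so every graph with such a
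vertex vanishes. We pass from $\DR$ to $\MS$ with the rules of~\cite{MV}:
\begin{gather}
g^2\to g^2\left(1-\tfrac13Nx\right),\qquad
V\to V-\frac{\Tr M_V^4}{32\pi^2},\nonumber\\
Y^p_{ij}\to Y^p_{ij}\left[1+\tfrac12x\,(C_i+C_j-2C_p)\right].
\label{conv}
\end{gather}
Here $V$ is the scalar potential, $M_V^2$ is the field-dependent gluon mass matrix, and
$Y^p_{ij}$ couples fermions $i,j$ to a scalar $p$ with Casimirs $C_i,C_j,C_p$. For a
fermion mass one sets $C_p=0$.

\subsection{A heavy bottom squark}

Let $\varphi_i$ be the light squarks, $T^c$ their color generators, and $d_i$ their quark
partners. Integrating out $\tilde q$ leaves a renormalizable theory,
\begin{align}
{\cal L}\supset&-\Big[\tfrac12M\tilde g\tilde g+m\,qd
+\sqrt2\,\hat g\,\tilde g^c\varphi_i^\dagger T^cd_i
+\sqrt2\,\kappa\,\tilde g^c\,qT^c\tilde d+{\rm h.c.}\Big]\nonumber\\
&-8\pi^2\left[l_1(\varphi_i^\dagger\varphi_i)^2+l_8(\varphi_i^\dagger T^c\varphi_i)^2\right].
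\end{align}
We set $G=\hat g^2/16\pi^2$. At tree level $G=l_8=x$, $l_1=0$ and
$\kappa=g\bar B/m_L^2$. We need only first order in $\kappa$. The gluino mass feeds into
the quark mass through $\kappa\hat g$, in the same way as the gaugino masses feed into the
higgsino mass in split supersymmetry~\cite{GR}.

We use the two-loop RGEs of a general gauge theory~\cite{general,SSSS,PT}. For real
scalars $\phi_p$ take ${\cal L}\supset-\frac12(Y^p_{ij}\psi_i\psi_j\phi_p+{\rm h.c.})
-\lambda_{puvw}\phi_p\phi_u\phi_v\phi_w/4!$, and absorb the loop factors in $Y$ and
$\lambda$. Then $dY^p_{ij}/dt=(\gamma_i+\gamma_j+\gamma_\varphi)Y^p_{ij}+{\cal V}^p_{ij}$.
The one-loop self-energy factors $f=Y^{\dagger u}Y^u$ and $S=\Tr\,Y^{\dagger p}Y^p$ (no
sum on $p$) are
\[
f_d=S=2CG,\qquad f_{\tilde g}=nG,\qquad f_q=0 .
\]
For our field content, with $j'$ the fermion inside the self-energy of $j$, the leg terms
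are
\begin{align}
\gamma_j={}&\tfrac12f_j-3aC_j
+f_j\left[-\tfrac18f_{j'}-\tfrac34S+a\left(\tfrac92C-\tfrac74C_j-\tfrac14C_{j'}\right)\right]
\nonumber\\
&+a^2C_j\left(-\tfrac32C_j-\tfrac{29}2N+\tfrac53n_f+\tfrac{11}{12}n\right),\nonumber\\
\gamma_\varphi={}&S\left[1-\tfrac34(f_d+f_{\tilde g})+\tfrac52a(C+N)\right]+\Lambda
+a^2C\left(\tfrac{69}4N-\tfrac92C-n_f-\tfrac n4\right),\nonumber\\
\Lambda={}&\tfrac12\left[(nN+1)\,l_1^2+2C\,l_1l_8+C\left(\tfrac n2+D\right)l_8^2\right].
\label{legs}
\end{align}
The vertex term is
\begin{align}
{\cal V}^p={}&Y^uY^{\dagger p}Y^u\Big[2-f_k-f_l-2S\nonumber\\
&\qquad\qquad+a\,(3C_i+3C_j+5C_k+5C_l+6C-12C_p)\Big]\nonumber\\
&+2Y^vY^{\dagger u}Y^p\left(Y^{\dagger v}Y^u-Y^{\dagger u}Y^v\right)
-2\lambda_{puvw}Y^uY^{\dagger v}Y^w\nonumber\\
&+6a\left(t^{c*}Y^pY^{\dagger u}t^{c*}Y^u+Y^ut^cY^{\dagger u}Y^pt^c\right),
\label{vertex}
\end{align}
where $k,l$ are the internal fermions of the triangle and $t^c$ are the fermion
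generators. For a mass, $Y^p$ is replaced by the mass matrix, and $\gamma_\varphi$, $C_p$
and $\lambda_{puvw}$ are dropped.

The term $-2S$ in (\ref{vertex}) needs a comment. It is the self-energy of the internal
scalar, as in~\cite{PT}. Eq.~(5.12) of~\cite{SSSS} prints it on the external scalar, and it
is therefore absent from their mass RGE. Its coefficient is easily confirmed. The massless
scalar and fermion self-energies are the same function of momentum, with weights $S$ and
$f/2$, so the term $-f_k$ implies the term $-2S$.

To evaluate (\ref{vertex}) we need
\begin{gather*}
T^eT^cT^e=DT^c,\qquad T^eT^fT^cT^eT^f=D(C-N)T^c,\\
T^eT^f\,\Tr(T^cT^fT^e)=\tfrac12(C+D)T^c,\qquad T^fT^e\,\Tr(T^cT^fT^e)=DT^c .
\end{gather*}
A triangle $Y^uY^{\dagger p}Y^u$ requires one $\kappa$ vertex and one $\hat g$ vertex on
its scalar line. It contributes only to the RGE of $\kappa$ and to the mixing of $M$ into
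$m$. The ladder term is of second order in $\kappa$. The crossed term contributes only to
$\hat g$ and $M$. Dividing each vertex term by its coupling, we find
\begin{align}
{\cal V}_{\hat g}={}&8D(C-N)G^2+6aG\left[\tfrac12N^2+n(C+D)\right]\nonumber\\
&-4G\left[\left(\tfrac n2+C\right)l_1+\left(\tfrac n2(C+D)+D^2\right)l_8\right],\nonumber\\
{\cal V}_\kappa={}&2DG\left[2-(n+6C)G+(2C+8N)a\right]-12nDaG\nonumber\\
&-4G\left[\left(\tfrac n2+D\right)l_1+D(n+C-N)\,l_8\right],\nonumber\\
{\cal V}_M={}&4nDG^2+6nNaG,\qquad\quad {\cal V}_m=6CNaG .
\label{Vs}
\end{align}
The triangle with $M$ inserted equals $2C\kappa\hat gM/16\pi^2$. It gives the
inhomogeneous term of (\ref{mrge}), with
\begin{equation}
\sigma=\frac{2C\kappa\hat gM}{16\pi^2}\,\frac{\bar m}{m_0\bar B},\qquad
s=(6C+5N)\,a-(n+2C)\,G .
\label{sA}
\end{equation}
The quark leg terms cancel in $\sigma$, so that
$\gamma_\sigma=4\gamma_{\tilde g}+2\gamma_\varphi+{\cal V}_{\hat g}+{\cal V}_\kappa
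+{\cal V}_M-{\cal V}_m$. For $N=3$ and $n_f=6$ the system is
\begin{align}
\gamma_\sigma={}&\left(\tfrac{14}3+2n\right)G-36a+\left(\tfrac{31n}3-350\right)a^2
+\left(\tfrac{467}9+\tfrac{86n}3\right)aG\nonumber\\
&-\left(\tfrac{52}9+\tfrac{41n}3\right)G^2+2\Lambda
-G\left[\left(4n+\tfrac{14}3\right)l_1+\left(\tfrac{5n}3+\tfrac{11}9\right)l_8\right],\nonumber\\
\frac{d\ln\hat g}{dt}={}&\left(4+\tfrac n2\right)G-13a+\left(\tfrac{131n}{36}-\tfrac{325}3\right)a^2
+\left(\tfrac{191}3+\tfrac{89n}{12}\right)aG\nonumber\\
&-\left(\tfrac{76}9+\tfrac{14n}3\right)G^2+\Lambda
-G\left[\left(2n+\tfrac{16}3\right)l_1+\left(\tfrac{7n}3+\tfrac19\right)l_8\right],\nonumber\\
\frac{d\ln g}{dt}={}&-\left(5-\tfrac n6\right)a+\left(22+\tfrac{11n}3\right)a^2-\tfrac{13n}3\,aG,\nonumber\\
\frac{dl_1}{dt}={}&(6n+8)l_1^2+\tfrac{16}3l_1l_8+\tfrac89l_8^2
+\left(\tfrac{32}3G-16a\right)l_1+\tfrac83a^2-\tfrac{32}9G^2,\nonumber\\
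\frac{dl_8}{dt}={}&12l_1l_8+(n+1)l_8^2+\left(\tfrac{32}3G-16a\right)l_8+5a^2-\tfrac{56}3G^2 .
\label{system}
\end{align}
The last three equations are the standard gauge and quartic RGEs~\cite{general} for this
field content. The quartic couplings first appear in the other equations at two loops, so
their one-loop running is sufficient.

Supersymmetry provides a check of (\ref{legs}) and (\ref{Vs}). Restoring all the squarks
sets $n=2n_f$ and replaces $n(C+D)$ by $nN/4$, while (\ref{conv}) gives
$G=a[1+(\frac43N-C)a]$. The coefficient of $a^2$ in $d\ln\hat g/dt$ then becomes
$3CN-10N^2+3Cn_f+\frac{10}3Nn_f$. That in $d\ln M/dt$ becomes
$-32N^2+16Cn_f+\frac{32}3Nn_f$. Both agree with the RGEs of SUSY QCD converted by
(\ref{conv}).

We turn to the boundary conditions. With $\omega=\ell-\frac12$, the heavy squarks give the
wave function factors $Z_q=1-Cx\omega$ and $Z_{\tilde g}=1-\frac12n_hx\omega$. Three other
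hard graphs correct $\kappa$, each proportional to
$\int d^dk/[k^2(k^2+m_L^2)]\propto1-\ell$. They are the $D$-term tadpole on the $\tilde q$
propagator, the $D$-term correction to $\bar B$, and the Yukawa triangle with $\bar B$ on
its scalar line. Their relative contributions are $Cx(1-\ell)$, $Cx(1-\ell)$ and
$2Dx(1-\ell)$. Graphs with gluons vanish or are scaleless. Including (\ref{conv}),
\begin{align}
a&=x\left[1+x\left(\tfrac16n_h\ell-\tfrac13N\right)\right],\qquad
G=x\left[1+x\left(N-C+\tfrac12n_h\omega\right)\right],\nonumber\\
\sigma&=F_0\left[1+x\big(2N-2C+n_h\omega+2(C+D)(1-\ell)\big)\right].
\label{bcA}
\end{align}
The $Q$ dependence of these expressions reproduces the one-loop terms of (\ref{system}).
Eqs.~(\ref{master}), (\ref{sA}), (\ref{system}) and (\ref{bcA}), with $\ell=1$, $l_8=x$
and $l_1=0$ at $Q_>$, determine $F$ at NLL.

At LL the system can be solved. Put $b=5-n/6$, $r=a/x$ and $y=G/a$. Then
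$dy/d\ln r=p\,y(1-y/y_*)$, with
\[
p=\frac{48+n}{30-n},\qquad y_*=\frac{48+n}{24+3n}.
\]
The solution is $y=r^p/W$, where $W=1+(r^p-1)/y_*$. Integrating $\gamma_\sigma$ gives
$\sigma=F_0\,r^{18/b}W^{-\nu}$, with $\nu=(14+6n)/(24+3n)$. Therefore
\begin{equation}
F_{\rm LL}=\frac{2C\bar M}{b\,m_L^2}\int_1^{1/(1-bxL)}dr\;r^{18/b-2}\,W^{-\nu}.
\end{equation}

\subsection{A heavy gluino}

Gluino exchange generates the dimension-five interaction
\begin{equation}
{\cal L}\supset-(\tilde q^\dagger\tilde d^\dagger)\,(c_1P_1+c_8P_8)\,(qd)+{\rm h.c.},
\label{dim5}
\end{equation}
where $P_1$ and $P_8$ project on color singlet and octet pairs. At tree level
$c_1=2Cg^2/M$ and $c_8=2Dg^2/M$. The renormalizable interactions conserve each squark
number and each quark number, up to insertions of $m$ and $B$. Hence no other operator of
dimension five mixes into (\ref{dim5}).

We now show that, through two loops,
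\begin{equation}
\frac{d\ln c_1}{dt}=\gamma_m+\gamma_B ,
\label{fact}
\end{equation}
where $\gamma_B=d\ln B/dt$. In particular, $c_8$ does not mix into $c_1$.

The operator has no derivatives, so its divergences can be computed at zero external
momenta. Divide each graph at the operator into a squark side and a quark side. Only
gluons can join the two sides, and there are three possibilities.

(i) No gluon joins them. These graphs transfer no color and renormalize the two bilinears
separately. For the singlet they give $\gamma_m+\gamma_B$.

(ii) One gluon joins them. The squark side is then a vector that depends only on the gluon
momentum $k$. It is proportional to $k^\mu$, and the graph vanishes.

(iii) Two gluons join them. Both must leave a seagull vertex on one squark $\tilde s$,
since an external squark cannot first emit a single gluon.

In case (iii), let $k_1,k_2$ be the Euclidean gluon momenta, $\theta$ their relative angle,
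and $K=k_1+k_2$. We contract the transverse propagators and take the scalar part of the
spinor structure. Apart from a factor $g^4\{T_{\tilde s}^c,T_{\tilde s}^e\}$, the
integrands for both gluons on one quark and for one gluon on each quark are
\begin{equation}
T_q^cT_q^e\;\frac{k_1^2(2+\cos^2\theta)+3k_1\!\cdot\!k_2}{k_1^4\,k_2^2\,K^4},\qquad
-T_q^cT_d^e\;\frac{3\,k_1\!\cdot\!k_2}{k_1^4\,k_2^4\,K^2}.
\end{equation}
The first has a counterpart with $q\to d$. Neither has a subdivergence.

Multiply by $k_1^4k_2^4$ and average over angles, with $\rho\le1$ the ratio of the smaller
to the larger $k_i^2$. The first integrand gives $9\rho/4$ for $k_1^2>k_2^2$ and
$-3\rho/4$ otherwise. The second gives $3\rho/2$ in both regions. Integration with
$d\rho/\rho$ yields $3/2$ and $3$ as the coefficients of $\ln Q^2$. The contribution to the
anomalous dimension is thus
\begin{equation}
-3a^2\sum_{\tilde s}\{T_{\tilde s}^c,T_{\tilde s}^e\}\,(T_q+T_d)^c\,(T_q+T_d)^e .
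\end{equation}
This operator annihilates a singlet quark pair and maps octet pairs into octet pairs. It
cannot affect $c_1$, which establishes (\ref{fact}).

For a gauge invariant mass term $m^2_{ij}$ that mixes two different squarks, the general
two-loop RGE~\cite{general,SSSS} reads, with real scalar indices,
\begin{align}
\frac{dm^2_{ij}}{dt}={}&(1+8Ca)\,\lambda_{ijkl}m^2_{kl}-6Ca\,m^2_{ij}
+a^2C\left(5C-\tfrac{143}6N+7n_f\right)m^2_{ij}\nonumber\\
&+\tfrac1{12}\left(\lambda_{ikuv}\lambda_{lkuv}m^2_{lj}+i\leftrightarrow j\right)
-\lambda_{iuvk}\lambda_{juvl}m^2_{kl}.
\label{m2}
\end{align}
At one loop this gives $\gamma_B=2l-6Ca$, where $16\pi^2l$ is the quartic coupling of a
singlet $\tilde q\tilde d$ pair.

The quark mass is generated by closing the squark lines of (\ref{dim5}) on $B$. A gluon
between this loop and the quarks vanishes by (ii), so $c_8$ does not contribute. The quark
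pair then acts as a colorless external source, and the loop is the one in the first term
of (\ref{m2}), with its factor $1+8Ca$. Together with (\ref{fact}), this gives
\begin{equation}
\sigma=\frac{c_1B}{16\pi^2}\,\frac{\bar m}{m_0\bar B},\qquad s=8Ca,\qquad
\gamma_\sigma=2\gamma_B .
\end{equation}

In the matching, the quark--gluino and squark--gluino loops give
\[
Z_{\tilde q}=Z_{\tilde d}=1+Cx(1-2\ell),\qquad Z_q=Z_d=1+Cx\left(\tfrac32-\ell\right).
\]
The other relative corrections to $c_1$ are multiples of $x(1-\ell)$. The coefficients are
$-3N$ from the gluino mass, $+3N$ from the two quark--gluino vertices, $-3C$ from the gluon
between the quarks, and $-C$ from the quartic coupling. The quark wave functions and the
scheme conversion cancel in $c_1/m_0$. The coupling $B$ is divided by $Z_{\tilde q}$ and
shifted by $-4Cx\bar m\bar M(1-\ell)$, in agreement with~\cite{ACGY}. This shift would
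redefine $A_b$ in (\ref{eps}), but it vanishes at $Q_>$. Thus
\begin{equation}
\sigma=F_0\left[1+Cx(8\ell-6)\right],\qquad
a=x\left[1+\tfrac13Nx(2\ell-1)\right].
\label{bcB}
\end{equation}
The $Q$ dependence of $\sigma$ reproduces $2\gamma_B=-16Cx$. Setting $\ell=1$, we obtain
the NLL formula
\begin{equation}
F=\frac{2Cx}{\bar M}\,(1+2Cx)\int_{Q_<^2}^{Q_>^2}\frac{dQ^2}{Q^2}\,
\big[1+8Ca(Q)\big]\left[\frac{B(Q)}{B(Q_>)}\right]^2 .
\label{FB}
\end{equation}

The function $B(Q)$ is run with the two-loop RGEs of QCD with scalars, which
are known for any quartic potential~\cite{general,SSSS}. We still need the boundary value
of that potential. Let ${\cal K}^{ce}=\sum\varphi^\dagger T^cT^e\varphi$ and
${\cal D}^c=\sum\varphi^\dagger T^c\varphi$, with sums over all squarks. The gluino
determinant contributes
\[
-\int\frac{d^dk}{(2\pi)^d}\,\Tr\ln\left[M^2+k^2\left(1+\frac{2g^2{\cal K}}{k^2}\right)
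\left(1+\frac{2g^2{\cal K}^T}{k^2}\right)\right].
\]
We expand this to second order in ${\cal K}$ and add the shift (\ref{conv}), with
$M_V^2=g^2({\cal K}+{\cal K}^T)$. The quartic potential is then
\begin{equation}
\frac{V}{16\pi^2}=\frac{x\,{\cal D}^c{\cal D}^c}{2Z_{\tilde q}^2}
-x^2\left[(4\ell+1)\,\Tr\,{\cal K}^2+5\,\Tr\,{\cal K}{\cal K}^T\right].
\end{equation}
On a singlet pair, $\frac12{\cal D}^c{\cal D}^c$, $\Tr\,{\cal K}^2$ and
$\Tr\,{\cal K}{\cal K}^T$ give $-C$, $2CD$ and $2C^2$. Hence
\begin{equation}
l=-Cx\left[1+x\big(8C+2D+(4C+8D)\,\ell\big)\right].
\label{l}
\end{equation}

For the three-loop expansion we need three more quantities at $Q_>$. The first is
$da/dt=-10x^2$. The second follows by differentiating (\ref{l}):
\begin{equation}
\frac{dl}{dt}=\left[-2C(n_f-3N)+8C(C+2D)\right]x^2=\tfrac{56}3x^2 .
\end{equation}
For three light squarks, $n_f\to3/2$, this expression gives $92x^2/3$, as do eqs.~(41) and
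(42) of~\cite{ACGY}.

The third is the two-loop part of $\gamma_B$ for the $D$-term potential. The two terms in
the second line of (\ref{m2}) give $C(n_f+D)x^2$ and $2C(n_f+D)x^2$, and the mixed
gauge--quartic term gives $-16C^2x^2$. With the pure gauge term, the total is
\begin{equation}
\gamma_B^{(2)}=C\left(-8C-\tfrac{76}3N+10n_f\right)x^2=-\tfrac{320}9x^2 .
\end{equation}

\subsection{Other nondecoupling contributions}

The chargino and neutralino loops add to $\epsilon_b$ and generate a similar coupling for
the $\tau$ lepton. They can be included in (\ref{obs}) at fixed order in the usual
way~\cite{GHP,GGMSS}. The electroweak corrections to $O^o$ can be taken from~\cite{DP}. We
do not resum logarithms multiplied by electroweak or Higgs Yukawa couplings.

The gluino also generates a coupling $\epsilon_t$ of the top quark to $H_d$. If the top
squarks fall under case A or B, it is given by the same formulas with their masses and with
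$A_t$. It multiplies the terms $m_t^2\cot^2\beta$ in $O_{H^+}$ and $O_t$ by
$(1-\epsilon_t\tan\beta)^2/(1+\epsilon_t\cot\beta)^2$.

\section{Results and discussion}

To expand (\ref{master}), write at $Q_>$
\begin{gather*}
\sigma=F_0(1+\delta x),\qquad s=s_1x,\qquad \gamma_\sigma=\gamma_1x+\gamma_2x^2,\\
d\gamma_\sigma/dt=\dot\gamma\,x^2,\qquad ds/dt=\dot s\,x^2 .
\end{gather*}
The coefficient $\gamma_2$ includes the one-loop shifts of the couplings in (\ref{bcA}),
(\ref{bcB}) and (\ref{l}). A Taylor expansion of the integrand in $t$ gives
\begin{align}
\frac F{F_0}={}&L+x\left[-\frac{\gamma_1}4L^2+(\delta+s_1)L\right]\nonumber\\
&+x^2\left[\frac{\gamma_1^2+\dot\gamma}{24}L^3
-\frac{\gamma_2+\gamma_1(\delta+s_1)+\dot s}4L^2\right]+\dots
\end{align}
The coefficients that follow from Section 3 are collected in Table~\ref{t1}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
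\begin{tabular}{ccc}
\hline\hline
& Case A & Case B\\ \hline
$\delta$ & $\frac{28}3-\frac n2$ & $\frac83$\\
$s_1$ & $\frac{61}3-n$ & $\frac{32}3$\\
$\gamma_1$ & $2n-\frac{94}3$ & $-\frac{64}3$\\
$\gamma_2$ & $-\frac12n^2+\frac{77}2n-\frac{2876}9$ & $-\frac{1472}9$\\
$\dot\gamma$ & $2n^2-\frac{130}3n+276$ & $\frac{704}3$\\
$\dot s$ & $-n^2+23n-182$ & $-\frac{320}3$\\ \hline\hline
\end{tabular}
\caption{Matching and running coefficients at $Q_>$.}\label{t1}
\end{table}

For a heavy bottom squark the result is
\begin{align}
F=\frac{8x\bar M}{3m_L^2}\bigg\{&L
+x\left[\left(\frac{47}6-\frac n2\right)L^2+\left(\frac{89}3-\frac{3n}2\right)L\right]\nonumber\\
&+x^2\bigg[\left(\frac{1415}{27}-\frac{253n}{36}+\frac{n^2}4\right)L^3\nonumber\\
&\qquad+\left(\frac{3220}9-\frac{1007n}{24}+\frac{9n^2}8\right)L^2\bigg]+\dots\bigg\},
\label{resA}
\end{align}
and for a heavy gluino it is
\begin{equation}
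F=\frac{8x}{3\bar M}\left\{L+x\left[\frac{16}3L^2+\frac{40}3L\right]
+x^2\left[\frac{776}{27}L^3+\frac{416}3L^2\right]+\dots\right\}.
\label{resB}
\end{equation}
The omitted terms inside the braces are of order $x$, $x^2L$ and $x^3L^4$, the last of
which is contained in (\ref{master}).

The two-loop logarithms are implicit in the calculations~\cite{NS,MR,GGMSS}, and~\cite{NS}
discusses the heavy gluino limit. We have not compared with those expressions term by term.
Instead, we have made three checks directly in the full theory. In each one, the
corrections multiply the integrand of (\ref{one}) between the two scales.

First, take the abelian part of case A ($N\to0$, $D\to C$, no gluino self-energy), with
$M\ll m_R$ and $z=\ln(Q_>^2/k^2)$. In units of $Cx$, the light squark self-energy gives
$z$, the gluon joining the external quarks gives $-3z$, and the crossed Yukawa graph gives
$-2(z+1)$. Integration over $-1<z<L-1$ gives $-2L^2+2L$, in agreement with (\ref{system}),
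(\ref{sA}) and (\ref{bcA}) in that limit.

Second, take case B with equal on-shell squark masses $\tilde m$, $Q=M$ and
$L_0=\ln(M^2/\tilde m^2)=L+1$. In the same units, the gluons on the squark line give
$14+6L_0-6\ln(1+k^2/\tilde m^2)$. The quartic coupling gives $L_0$, the quark--gluino loops
give $-2$, and the gluon joining the quarks gives $-3$. The integral is $4L_0^2+2L_0$ plus
a constant. This equals $4L^2+10L$ up to a constant, as in (\ref{resB}).

Third, the highest power of $n$ at each order in case A comes from self-energy insertions
on the gluino. These multiply the integrand by $[1+\frac12nx(z+\frac52)]^{-2}$. Integration
gives
\[
-nx\left(\tfrac12L^2+\tfrac32L\right)+n^2x^2\left(\tfrac14L^3+\tfrac98L^2\right),
\]
which confirms the corresponding two- and three-loop terms of (\ref{resA}).

Table~\ref{t2} shows the size of the effect, by direct evaluation of (\ref{resA}) and
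(\ref{resB}). The values $L=3.6$ and $5.8$ correspond to mass ratios of 10 and 30 when the
two lighter masses are equal. The quantities $r_2$ and $r_3$ are the two- and three-loop
logarithms divided by the one-loop term. We set $A_b=0$ and use the large $\tan\beta$ form
$O/O^o=(1+\Delta_b)^{-2}$, which is common to $H^o$, $A^o$ and $H^\pm$ for
$m_{A^o}\gg m_Z$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline\hline
& $L$ & $r_2$ & $r_3$ & $O/O^o$, $\mu>0$ & $O/O^o$, $\mu<0$\\ \hline
A, $n=1$ & 3.6 & 0.327 & 0.062 & $0.624\to0.612$ & $1.853\to1.918$\\
A, $n=1$ & 5.8 & 0.424 & 0.121 & $0.606\to0.583$ & $1.955\to2.095$\\
B & 3.6 & 0.195 & 0.031 & $0.651\to0.645$ & $1.727\to1.756$\\
B & 5.8 & 0.266 & 0.064 & $0.637\to0.624$ & $1.793\to1.856$\\ \hline\hline
\end{tabular}
\caption{Effect of the logarithms for $x=0.006$ and a one-loop value $\Delta_b=\pm0.2$, for
which $O/O^o=0.694$ and $1.563$. The arrows show the change from two to three loops.}
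\label{t2}
\end{table}

All the logarithmic terms have the sign of the one-loop term, so they strengthen the signal
relative to the one-loop prediction with the same inputs. The three-loop terms move the
observables by 1--7\%, which is comparable to the best accuracy quoted in Section 2.

Two cautions apply. The division between orders depends on the expansion parameters, here
the $\DR$ parameters at $Q_>$. Also, the $L^2$ term is similar in size to the $L^3$ term
for these mass ratios, so the uncalculated three-loop single logarithm need not be
negligible. The most accurate prediction is obtained by taking the exact two-loop result,
written in the same parameters, and adding the part of (\ref{master}) beyond two loops.

\section{Conclusions}

We have carried the SUSY QCD prediction for the ratios of Higgs boson branching ratios
beyond two loops, for both hierarchies in which the one-loop correction contains a large
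logarithm. For a heavy bottom squark, the NLL result follows from the explicit system
(\ref{system}). For a heavy gluino, the singlet dimension-five operator has the two-loop
anomalous dimension $\gamma_m+\gamma_B$, which reduces the NLL result to the integral
(\ref{FB}). In both cases we have given the two highest three-loop logarithms in closed
form. Through (\ref{obs}) and (\ref{eps}) they enter all five observables, with the
$\tan\beta$ enhanced terms resummed as well. The next logarithmic order requires two-loop
matching and three-loop running, and remains to be calculated.

\end{document}
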